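\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathsf{C}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\Hoi}{\mathrm{Ho}_\infty}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Modext}{\mathsf{Mod}^{\mathrm{ext}}}
\newcommand{\wLCC}{\mathsf{wLCC}}
\newcommand{\LCC}{\mathsf{LCC}}
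\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\tPi}{\mathsf{\Pi}}
\newcommand{\tSigma}{\mathsf{\Sigma}}
\newcommand{\refl}{\mathsf{r}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\happly}{\mathsf{happly}}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\slice}{\!\downarrow\!}

\begin{document}
\title[Quasicategories without function extensionality]{Weakly locally cartesian closed quasicategories and type theory without function extensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N60 (primary); 03B38, 55U35 (secondary)}
\begin{abstract}
We prove that type theory with $\tPi$-, $\tSigma$-, and $\Id$-types, with propositional computation rules and without function extensionality, is the internal language of weakly locally cartesian closed quasicategories. We also show that neither ``weakly'' nor ``propositional'' can be dropped.
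\end{abstract}
\maketitle

\section*{Introduction}

Kapulkin \cite{Kap} proved that the simplicial localization of a model of Martin-L\"of type theory with $\tPi$-, $\tSigma$-, and $\Id$-types is locally cartesian closed, provided that the model satisfies the $\tPi$-$\eta$ rule and function extensionality. Kapulkin and Lumsdaine \cite{KL} conjectured that localization is in fact an equivalence of homotopy theories. The finitely complete analogue is due to Kapulkin--Szumi{\l}o \cite{KS} and Nguyen--Uemura \cite{NU}. Proofs in the locally cartesian closed case have been given by Cherradi \cite{Che} and by Petrowitsch \cite{Pet}, who completes a sketch in \cite{NU}. The correspondence has also been extended to univalent universes \cite{AP,Mar,Pet}.

Whenever $\tPi$-types are present, these results assume function extensionality. That principle is not provable in Martin-L\"of type theory, so they do not apply to the syntax of the theory itself.

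In this paper we remove the assumption. We consider models with no function extensionality and no $\eta$-rule, whose computation rules hold only propositionally. We prove that their localizations are \emph{exactly} the finitely complete quasicategories with weak dependent products, and that localization is an equivalence of homotopy theories. Function extensionality holds if and only if the $\tPi$-types are genuine dependent products, so Kapulkin's theorem is a special case.

Two natural strengthenings turn out to be false. The localization of the syntactic category of Martin-L\"of type theory is not even cartesian closed, and there is a weakly locally cartesian closed category that arises from no model with a judgmental $\beta$-rule. We leave open whether the rules for $\tSigma$ and $\Id$ alone can be made judgmental in our theorem.

The difficulty is that weak dependent products are not unique up to equivalence, so they cannot be chosen coherently by appeal to a universal property. We choose them instead on the generic types of a freely generated contextual category. Generic contexts in free models are due to Bocquet \cite{Boc}, who used them to strictify a single model. We show that they can be chosen compatibly in diagrams indexed by semilattices, and that free contextual categories remain free with respect to quasicategories. Weak dependent products in ordinary categories go back to Carboni and Rosolini \cite{CR}, and in path categories to van den Berg and Moerdijk \cite{BM}. For type theory with propositional computation rules, see \cite{vdB,BB,OS}.

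Section~\ref{sec:background} contains the background and the statements. In Section~\ref{sec:forward} we study the localization of a model, and in Section~\ref{sec:counter} we give the two counterexamples. Sections~\ref{sec:generic} and~\ref{sec:interp} establish the two properties of free contextual categories mentioned above, and Section~\ref{sec:proof} combines them to prove the main theorem.

\section{Background and statement of the main theorem}\label{sec:background}

\subsection{Categorical models of type theory}

We use contextual categories \cite{Car} with the notation of \cite{Kap}. The empty context is $\diamond$. A type $A$ over $\Gamma$ is an object $\Gamma.A$, a term of $A$ is a section of $\Gamma.A\to\Gamma$, and a \textbf{telescope} over $\Gamma$ is an iterated extension $\Gamma.\Delta$. Substitution along $\sigma$ is written $(-)[\sigma]$.

\begin{definition}\label{def:model}
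An \textbf{axiomatic model} is a small contextual category with the following operations. Each is defined over every context $\Gamma$, which we suppress, and is strictly stable under substitution in $\Gamma$. No other equations are imposed. There are three \textbf{formation rules}:
\begin{itemize}
\item given $A$, a type $x,y:A\vdash\Id_A(x,y)$ and a term $x:A\vdash\refl(x):\Id_A(x,x)$;
\item given $A$ and $x:A\vdash B$, a type $\tSigma(A,B)$ and a term $x:A,\,y:B\vdash\pair(x,y):\tSigma(A,B)$;
\item given $A$ and $x:A\vdash B$, a type $\tPi(A,B)$ and a term $f:\tPi(A,B),\,x:A\vdash\app(f,x):B$;
\end{itemize}
and three \textbf{term rules}:
\begin{itemize}
\item given $A$, a type $x,y:A,\,u:\Id_A(x,y),\,\Delta\vdash C$, and a term $x:A,\,\Delta[\refl]\vdash d:C[\refl]$, a term $\mathsf J$ of $C$ and a term of $\Id(\mathsf J[\refl],d)$;
\item given $A$, $B$, a type $z:\tSigma(A,B)\vdash C$, and a term $x:A,\,y:B\vdash d:C[\pair]$, a term $\mathsf{split}$ of $C$ and a term of $\Id(\mathsf{split}[\pair],d)$;
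\item given $A$, $B$, and $x:A\vdash b:B$, a term $\lambda b:\tPi(A,B)$ and a term of $x:A\vdash\Id_B(\app(\lambda b,x),b)$.
\end{itemize}
The data given to a rule are its \textbf{premise}. We write $\Mod$ for the category of axiomatic models and contextual functors preserving all operations. A model has a \textbf{judgmental $\beta$-rule} if $\app(\lambda b,x)=b$ always holds.
\end{definition}

For $p:\Id_{\tPi(A,B)}(f,g)$, let $\happly(p,x):\Id_B(\app(f,x),\app(g,x))$ be the term defined by $\mathsf J$ from reflexivity.

\begin{definition}
A model is \textbf{extensional} if, over any context, for every term $x:A\vdash h:\Id_B(\app(f,x),\app(g,x))$ there is a term $p:\Id(f,g)$ such that $x:A\vdash\Id(\happly(p,x),h)$ has a term. These models span a full subcategory $\Modext\subseteq\Mod$.
\end{definition}

\begin{example}\label{ex:strict}
A contextual category with the usual $\tPi$-, $\tSigma$-, and $\Id$-structures \cite[App.~B]{KLV} is an axiomatic model with a judgmental $\beta$-rule. The computation rules are witnessed by $\refl$, and the parameter $\Delta$ in the rule for $\mathsf J$ is obtained by abstracting over it. The models of \cite{Kap} are moreover extensional, by Voevodsky's theorem \cite[Thm.~4.9.5]{HoTT}.
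\end{example}

\subsection{Abstract homotopy theory}

A \textbf{path category} is a fibration category in which every acyclic fibration has a section. We use the following facts from \cite[Sec.~2]{BM}. The weak equivalences of a path category are its homotopy equivalences. Its homotopy category is the quotient by homotopy, which may be computed with any path object. The fibrations over a fixed object again form a path category. Finally, given a path object $(p_0,p_1)\colon P\Gamma\to\Gamma\times\Gamma$, every fibration $E\to\Gamma$ has a \textbf{transport} $E\times_\Gamma P\Gamma\to E$ lying over $p_1$, whose restriction to $E$ is fibrewise homotopic to the identity.

\begin{theorem}[van den Berg {\cite[Sec.~6]{vdB}}]
An axiomatic model is a path category whose fibrations are the maps isomorphic to dependent projections, and in which $\refl\colon\Gamma.A\to\Gamma.A.A.\Id_A$ provides a path object for $\Gamma.A$ over $\Gamma$.
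\end{theorem}

Write $\ell\colon\mC\to\Hoi\mC$ for the localization of $\mC$ at its weak equivalences. We take $\ell$ to be the identity on objects and usually omit it. Limits, sections, and pushouts of quasicategories are understood in the homotopy invariant sense.

\begin{theorem}[{\cite[Prop.~7.5.6, Cor.~7.6.13]{Cis}}; see also \cite{Kap}]
For a fibration category $\mC$, the quasicategory $\Hoi\mC$ has finite limits, and $\ell$ preserves the terminal object and pullbacks along fibrations. The localization of the category of fibrations over $\Gamma$ is $\Hoi\mC\slice\Gamma$.
\end{theorem}

For an axiomatic model, these results have two consequences that we use throughout.
\begin{enumerate}
\item[(L1)] Every object of $\Hoi\mC\slice\Gamma$ is equivalent to a telescope over $\Gamma$.
\item[(L2)] Every section of a dependent projection in $\Hoi\mC$ is homotopic to a section in $\mC$. Two terms $a,a'$ of $A$ are homotopic sections if and only if $\Id_A(a,a')$ has a term.
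\end{enumerate}

\begin{lemma}\label{lem:whitehead}
Let $\mathcal E$ be a class of maps of spaces that are surjective on $\pi_0$. Suppose that for every $\varphi$ in $\mathcal E$ and all points $a,b$ of its domain, the induced map from paths $a\to b$ to paths $\varphi a\to\varphi b$ is equivalent to a member of $\mathcal E$. Then every member of $\mathcal E$ is an equivalence.
\end{lemma}

\begin{proof}
Every member is also injective on $\pi_0$. By induction on $n$, every member is then bijective on $\pi_n$ at every base point.
\end{proof}

\subsection{Statement of the main theorem}

Given $B\to A\xrightarrow{f}X$ in a finitely complete quasicategory $\C$, define a presheaf on $\C\slice X$ by
\[ (\Pi_fB)(Z)=\Map_{\C\downarrow A}(Z\times_XA,\,B). \]

\begin{definition}
A \textbf{weak dependent product} of $B$ along $f$ is an object $W\to X$ with a map $e\colon W\times_XA\to B$ over $A$ such that $\Map_{\C\downarrow X}(Z,W)\to(\Pi_fB)(Z)$ is surjective on $\pi_0$ for every $Z$. It is a \textbf{dependent product} if these maps are equivalences. A finitely complete quasicategory is \textbf{weakly locally cartesian closed} if it has all weak dependent products.
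\end{definition}

Let $\wLCC$ be the quasicategory of small weakly locally cartesian closed quasicategories and functors preserving finite limits and weak dependent products. Define $\LCC$ in the same way, using dependent products. A morphism of $\Mod$ is a \textbf{weak equivalence} if it induces an equivalence of localizations.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every axiomatic model $\mC$, the quasicategory $\Hoi\mC$ is weakly locally cartesian closed. The types $\tPi(A,B)$ are dependent products if and only if $\mC$ is extensional, and then $\Hoi\mC$ is locally cartesian closed.
\item The functor $\Hoi\colon\Mod\to\wLCC$ exhibits $\wLCC$ as the localization of $\Mod$ at the weak equivalences. In particular, every small weakly locally cartesian closed quasicategory is the localization of an axiomatic model.
\item The same holds for $\Hoi\colon\Modext\to\LCC$.
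\end{enumerate}
\end{theorem}

By Example~\ref{ex:strict}, part (1) contains the main theorem of \cite{Kap}. Part (3) is the analogue, for propositional computation rules, of the results of \cite{Che,Pet}. The next theorem shows that (1) and (2) are sharp.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item In the localization of the syntactic category of Martin-L\"of type theory, the exponential $\Nat^\Nat$ does not exist.
\item There is a weakly locally cartesian closed category that is not equivalent to the localization of any axiomatic model with a judgmental $\beta$-rule.
\end{enumerate}
\end{theorem}

\section{Weak dependent products from type theory}\label{sec:forward}

In this section, we prove part (1) of Theorem~\ref{thm:main} and give a criterion for recognizing the localization of a model.

\begin{lemma}\label{lem:calculus}
Let $(W,e)$ be a weak dependent product of $B$ along $f\colon A\to X$.
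\begin{enumerate}
\item Its base change along any $X'\to X$ is a weak dependent product.
\item Another pair $(W',e')$ is a weak dependent product of $B$ along $f$ if and only if there is a map $W\to W'$ over $X$ compatible with $e$ and $e'$. Hence a left exact functor preserving one weak dependent product of $B$ along $f$ preserves all of them.
\item Given $B'\to B$, a weak dependent product of $e^*B'$ along $W\times_XA\to W$ is a weak dependent product of $B'$ along $f$.
\item Given $g\colon X\to Y$, a weak dependent product of $W$ along $g$ is a weak dependent product of $B$ along $gf$.
\end{enumerate}
Parts (1), (3), and (4) also hold for dependent products.
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition and the Yoneda lemma. For (3), the presheaf of which we are given a weak representation is the pullback of $\Pi_fB'\to\Pi_fB$ along $W\to\Pi_fB$, and $\pi_0$-surjections are stable under pullback and composition. For (4), use $(\Pi_{gf}B)(Z)=(\Pi_fB)(Z\times_YX)$.
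\end{proof}

\begin{lemma}\label{lem:pair}
In an axiomatic model, $\pair\colon\Gamma.A.B\to\Gamma.\tSigma(A,B)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Write the map as $u\colon Y'\to Y$ and work in the localization. By $\mathsf{split}$ and (L2), if $E\to Y$ is a type, then every map $Y'\to E$ over $Y$ extends along $u$ to a section, up to homotopy. The same follows for a telescope by induction: extend the map into all but the last type, pull the last type back along the resulting section, and extend again. By (L1), it holds for every $E\to Y$. Applied to the identity of $Y'$, it gives an inverse of $u$.
\end{proof}

\begin{definition}
An \textbf{interpretation} of a contextual category $\mC$ in a finitely complete quasicategory $\C$ is a functor $\mC\to\C$ preserving the terminal object and the distinguished pullbacks. Interpretations form a union of components $\Int(\mC,\C)\subseteq\Map(\mC,\C)$.
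\end{definition}

\begin{lemma}\label{lem:recognition}
Let $\gamma\colon\mC\to\C$ be an interpretation of an axiomatic model that inverts all the maps $\refl$. Then $\gamma$ induces a left exact functor $\Hoi\mC\to\C$. This functor is an equivalence if $\gamma$ is essentially surjective and every section of every $\gamma(\Gamma.A)\to\gamma\Gamma$ is homotopic to the image of a term.
\end{lemma}

\begin{proof}
By pasting, $\gamma$ preserves pullbacks of fibrations. We show by induction on length that every context $\Gamma$ has a path object for which $\gamma$ inverts $p_0\colon P\Gamma\to\Gamma$. Given $P\Gamma$, let $P(\Gamma.A)$ be the pullback of the first endpoint map $\Gamma.A.A.\Id_A\to\Gamma.A$ along a transport $\Gamma.A\times_\Gamma P\Gamma\to\Gamma.A$. It is fibred over $\Gamma.A\times\Gamma.A$, and the diagonal lifts to it by the defining property of transport. Its first projection is the composite of a pullback of $\Gamma.A.A.\Id_A\to\Gamma.A$ and a pullback of $p_0$. Both are acyclic fibrations inverted by $\gamma$, which completes the induction.

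It follows that $\gamma p_0\simeq\gamma p_1$. So $\gamma$ identifies homotopic maps and inverts weak equivalences. The induced functor is left exact because, by (L1), every cospan in $\Hoi\mC$ is equivalent to a cospan of fibrations.

The hypothesis on sections extends from types to telescopes by induction, as in Lemma~\ref{lem:pair}. Thus for every $E\to X$ in $\Hoi\mC$, the map from sections of $E\to X$ to sections of $\gamma E\to\gamma X$ is surjective on $\pi_0$. Paths between two sections are sections of their equalizer, so these maps are equivalences by Lemma~\ref{lem:whitehead}. Taking $E=X\times Y$ shows that the functor is fully faithful.
\end{proof}

In particular, every morphism of $\Mod$ induces a left exact functor of localizations.

\begin{proposition}\label{prop:weak}
For an axiomatic model $\mC$, each pair $(\Gamma.\tPi(A,B),\app)$ is a weak dependent product in $\Hoi\mC$. Localization defines a functor $\Hoi\colon\Mod\to\wLCC$.
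\end{proposition}

\begin{proof}
Every object of $\Hoi\mC\slice\Gamma$ is represented by some $\sigma\colon\Gamma'\to\Gamma$. By (L2), every point of $(\Pi_AB)(\Gamma')$ is homotopic to a term $b$ of $B[\sigma]$ over $\Gamma'.A[\sigma]$. The rule for $\lambda$ shows that $\lambda b$ is a preimage of $b$ up to homotopy.

By (L1), any composable pair is equivalent to one of the form $\Gamma.\Delta.\Theta\to\Gamma.\Delta\to\Gamma$. If $\Delta$ is a single type, we construct a weak dependent product by induction on the length of $\Theta$, using Lemma~\ref{lem:calculus}(3). In general, we use induction on the length of $\Delta$ and Lemma~\ref{lem:calculus}(4). The cases of empty telescopes are trivial. A morphism of models preserves this construction, so it preserves all weak dependent products by Lemma~\ref{lem:calculus}(2).
\end{proof}

\begin{proposition}\label{prop:ext}
An axiomatic model is extensional if and only if all the pairs $(\Gamma.\tPi(A,B),\app)$ are dependent products. Localization defines a functor $\Hoi\colon\Modext\to\LCC$.
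\end{proposition}

\begin{proof}
Let $W=\tPi(A,B)$, and let $e_B\colon W\to\Pi_AB$ be the map of presheaves given by $\app$. Over $\Gamma'=\Gamma,\,f:W,\,g:W$, put
\[ I=\Id_W(f,g),\qquad B'=\Id_B(\app(f,x),\app(g,x)),\qquad W'=\tPi(A,B'). \]
The action of $e_B$ on path spaces is a map $h\colon I\to\Pi_AB'$ of presheaves on $\Hoi\mC\slice\Gamma'$. It is given by $\happly$, since the two agree after restriction along the equivalence $\refl$. By (L1) and (L2), extensionality says precisely that every such $h$ is objectwise surjective on $\pi_0$. This certainly holds if every $e_B$ is an equivalence.

Conversely, assume extensionality. Then every $e_B$ is bijective on $\pi_0$, and this applies to $e_{B'}$ as well. Since $h$ and $e_{B'}$ are both surjective on $\pi_0$, there are maps $i\colon I\to W'$ and $j\colon W'\to I$ over $\Gamma'$ with $e_{B'}i\simeq h$ and $hj\simeq e_{B'}$. Injectivity of $e_{B'}$ on $\pi_0$ gives $ij\simeq1$. Moreover, $ji$ is an equivalence, since it commutes with the first endpoint map $\Gamma'.I\to\Gamma.W$, which is an equivalence. Hence $i$ is an equivalence, and $h$ is equivalent to $e_{B'}$. By Lemma~\ref{lem:whitehead}, every $e_B$ is an equivalence.

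For the last statement, repeat the second paragraph of the preceding proof with dependent products.
\end{proof}

This proves part (1) of Theorem~\ref{thm:main}.

\section{Judgmental computation rules}\label{sec:counter}

The goal of this section is Theorem~\ref{thm:sharp}. In its first part, Martin-L\"of type theory means the theory with $\tPi$, $\tSigma$, $\Id$, natural numbers $\Nat$, and one universe, with the usual judgmental rules. We use the following consequences of normalization \cite{ALMPP}: judgmental equality $\equiv$ of well-typed terms is decidable; if $\Id(a,b)$ has a closed term, then $a\equiv b$; and $0\not\equiv1$. The argument is a variation on the familiar conflict between decidability and extensionality; cf.\ \cite{Hof}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $W$ be the type $\Nat\to\Nat$. For closed terms $f,g:W$, write $f\sim g$ if $x:\Nat\vdash\Id(f\,x,g\,x)$ has a term. Suppose that the exponential $E=\Nat^\Nat$ exists. By Proposition~\ref{prop:weak}, there are maps $W\to E\to W$ compatible with evaluation. By (L2), their composite is represented by a term $f:W\vdash n(f):W$, and $n(f)\sim f$.

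If $f\sim g$, then $f$ and $g$ have homotopic images in $E$. So $\Id(n(f),n(g))$ has a closed term, and $n(f)\equiv n(g)$. Conversely, $n(f)\equiv n(g)$ implies $f\sim g$. Hence $\sim$ is decidable.

For a Turing machine $M$, put $f_M(x)=\mathrm{out}(\mathrm{step}^x(c_M))$. Here $c_M$ codes the initial configuration, $\mathrm{step}$ is the primitive recursive transition function, which fixes halted configurations, and $\mathrm{out}$ is $1$ on configurations that have halted with output $0$, and $0$ on all others. If $M$ halts with output $0$, then $f_M$ takes the value $1$ at some numeral, so $f_M\not\sim\lambda x.0$. If $M$ halts with output $1$, then $f_M\sim\lambda x.0$, by checking the finitely many steps before it halts and using induction on $x$ thereafter. These two sets of machines are recursively inseparable, which is a contradiction.
\end{proof}

For the second part, we observe that a judgmental $\beta$-rule makes composition of functions strictly associative. We look for a category with too few associative operations, among those familiar from typed realizability \cite{LS}.

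\begin{construction}
Consider simply typed combinatory logic over one base type $o$, with the combinators $\mathbf K$ and $\mathbf S$ and two further constants $\mathbf 0:o$ and $\mathbf s:o\to o$. Weak reduction is confluent and strongly normalizing \cite{HS}. Let $D_\sigma$ be the set of closed normal terms of type $\sigma$, and put $D_{\vec\sigma}=\prod_iD_{\sigma_i}$ for a finite list of types. A function $D_{\vec\sigma}\to D_{\vec\tau}$ is \textbf{definable} if each component is computed by substituting into a fixed term and normalizing. Let $\D$ be the category whose objects are the subsets of the sets $D_{\vec\sigma}$, and whose morphisms are the functions between them that are restrictions of definable ones.

Products and equalizers in $\D$ are computed as in sets. Given $B\xrightarrow{g}A\xrightarrow{f}X$ with $A\subseteq D_{\vec\alpha}$ and $B\subseteq D_{\vec\beta}$, put
\[ W=\Big\{(x,\vec\varphi)\in X\times\prod_jD_{\vec\alpha\to\beta_j}\ \Big|\ \vec\varphi\,a\in g^{-1}(a)\text{ for all }a\in f^{-1}(x)\Big\}, \]
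where $\vec\varphi\,a$ is understood to be normalized. Application defines a map $W\times_XA\to B$. If $Z\times_XA\to B$ is a map over $A$ defined by terms $t_j(z,a)$, then bracket abstraction of the variables $a$ gives a map $Z\to W$ inducing it. Thus $\D$ is weakly locally cartesian closed. \qed
\end{construction}

\begin{lemma}\label{lem:periodic}
Let $\mu\colon D_{\vec\sigma}\times D_{\vec\sigma}\to D_{\vec\sigma}$ be definable, and let $u_1,u_2,\ldots\in D_{\vec\sigma}$ satisfy $u_{m+n}=\mu(u_m,u_n)$. Then $u_m=u_n$ for some $m\neq n$.
\end{lemma}

\begin{proof}
We use induction on the largest size $d$ of a type in $\vec\sigma$, the case of the empty list being trivial. Regard a normal term $h\,t_1\cdots t_r$, with $h$ a constant or a variable, as a tree with root $h$ and subtrees $t_i$. Its \textbf{skeleton} is obtained by replacing each maximal subtree whose type has size less than $d$ by a hole labelled with that type. Note that a node labelled by a constant is unaffected by substitution followed by normalization.

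Let $w_n$ be the tuple of skeleta of $u_n$, and let $\nu$ be the tuple of skeleta of normal terms $\mu_i(\vec x,\vec y)$ defining $\mu$. A variable applied to at least one argument has a type of size less than $d$, so variables occur in $\nu$ only as leaves. Therefore
\[ w_{m+n}=\nu(w_m,w_n), \]
where $\nu$ acts by grafting trees onto these leaves.

Let $\delta(n)$ be the largest depth of a tree in $w_n$. From $w_{2n}=\nu(w_n,w_n)$ we get $\delta(2^k)=O(k)$. Now consider $w_{n+1}=\nu(w_n,w_1)$. Form a directed graph with an edge $i\to j$ of weight $h$ for each occurrence of $x_j$ at depth $h$ in $\nu_i$. A cycle of positive weight would make $\delta$ grow at least linearly, so there is none. Hence the weights of walks are bounded, and so is $\delta$. The trees $w_n$ use only the finitely many labels in $\nu$ and $w_1$, so they take finitely many values. Since $w_n$ determines $w_{n+1}$, there is an $N$ with $w_{Nn}=w_N$ for all $n\geq1$.

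Write $u_{Nn}=w_N[v_n]$, where $v_n$ lists the subterms in the holes. Fill the holes of two copies of $w_N$ with fresh variables, and normalize $\mu(w_N[\vec z\,],w_N[\vec z\,'])$. All variables now have types of size less than $d$, so the skeleton of the result is unchanged by substitution followed by normalization. Substituting $v_1$ for both $\vec z$ and $\vec z\,'$ shows that this skeleton is $w_N$. The subterms in its holes define a function $\mu'$ with $v_{m+n}=\mu'(v_m,v_n)$. By induction, $v_m=v_n$ for some $m\neq n$, and so $u_{Nm}=u_{Nn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Suppose that $\Hoi\mC\simeq\D$, where $\mC$ has a judgmental $\beta$-rule. The object $D_o=\{\mathbf s^n\mathbf 0\mid n\geq0\}$ is not terminal, so it corresponds to a nonempty context. By Lemma~\ref{lem:pair}, it corresponds to a closed type $A$. The map $\mathbf s$ is represented by a morphism $b\colon A\to A$ of $\mC$.

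Put $u_n=\lambda(b^n):\tPi(A,A)$ and $\mu(f,g)=\lambda x.\,\app(f,\app(g,x))$. Stability under substitution and the $\beta$-rule give $\mu(u_m,u_n)=u_{m+n}$. The images of the $u_n$ in $\D$ are pairwise distinct, since $u_n$ acts on $D_o$ as $\mathbf s^n$. This contradicts Lemma~\ref{lem:periodic}.
\end{proof}

\section{Generic premises in free contextual categories}\label{sec:generic}

A \textbf{signature} $\Sig$ is a generalized algebraic theory without equations \cite{Car}. Thus it is a well-ordered set of symbols, each declared using only earlier ones. A type symbol $a$ is declared with a context $\Theta_a$, and a term symbol $c$ with a context $\Theta_c$ and a type $A_c$ over it.

The types over $\Gamma$ are the expressions $a(\theta)$ with $\theta\colon\Gamma\to\Theta_a$. The terms are the variables and the expressions $c(\theta):A_c[\theta]$ with $\theta\colon\Gamma\to\Theta_c$. Here a morphism $\theta$ is a tuple of terms of the prescribed types. Equality is equality of expressions, so every term has a unique type. We obtain a contextual category $\langle\Sig\rangle$. A contextual functor out of it is specified by assigning to each symbol in turn a type or term with the appropriate declaration.

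A \textbf{subsignature} is a subset containing all symbols used in the declarations of its members. A judgment is \textbf{over} a subsignature if all its symbols, including those in its context, belong to it. It is then derivable in that subsignature. Similarly, a set of variables of $\Gamma$ that contains the variables in the types of its members forms a context, and judgments using only these variables hold in that context. Both facts follow by induction on derivations.

The \textbf{constituents} of a term are its arguments, the arguments of its type, and, recursively, their constituents. This relation is preserved by substitution. We may include the well-formedness of the type of a term among the hypotheses of the rule forming the term, since it follows from the other hypotheses by weakening and substitution. A derivation of a term then properly contains derivations of its constituents. Hence a term has finitely many constituents and is not one of them.

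A presheaf $Q$ on $\langle\Sig\rangle$ is \textbf{familial} if it is a coproduct of representables. An element $g\in Q(V)$ is \textbf{generic} if it represents one of the summands. The next two lemmas are due to Bocquet \cite{Boc}; we prove them in the form that we need.

\begin{lemma}\label{lem:unify}
Let $e,e'$ be two types or two terms over $V.\Delta$. The sieve of morphisms $\sigma\colon\Gamma\to V$ with $e[\sigma]=e'[\sigma]$ is empty or representable.
\end{lemma}

\begin{proof}
We use induction on the length of $V$. We may assume that $e\neq e'$ and that the sieve contains some $\sigma_0$. Call a pair of distinct terms $u,u'$ over $V$ \emph{forced} if $u[\sigma]=u'[\sigma]$ for all $\sigma$ in the sieve. At an outermost position where $e$ and $e'$ have different heads, one has a variable of $V$ and the other has a subterm without variables of $\Delta$. So forced pairs exist. Choose one for which $u[\sigma_0]$ has as few constituents as possible.

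The types of $u$ and $u'$ have the same head, and by minimality they have the same arguments. Also by minimality, $u$ and $u'$ are not both compound. Say that $u$ is a variable $x:A$. It is not a constituent of $u'$, since otherwise $x[\sigma_0]$ would be a constituent of itself. We may therefore reorder $V$ as $V_0,\,x:A,\,V_1$, with $u'$ a term of $A$ over $V_0$. The morphism $\rho\colon(V_0,\,V_1[u'/x])\to V$ represents the sieve where $x$ and $u'$ agree, which contains our sieve. Now apply the induction hypothesis to $e[\rho]$ and $e'[\rho]$.
\end{proof}

\begin{lemma}\label{lem:familial}
For each formation rule, the presheaf of its premises on $\langle\Sig\rangle$ is familial. If $\langle\Sig\rangle$ is equipped with operations for the formation rules, the same holds for each term rule.
\end{lemma}

\begin{proof}
Finite products of representables are representable, and their equalizers are empty or representable by Lemma~\ref{lem:unify}. So familial presheaves are closed under finite limits, as well as under coproducts and summands. Each presheaf of premises is built by these operations from two presheaves: that of telescopes $\Delta$, and that of pairs $(\Delta,t)$ with $t$ a term over $\Gamma.\Delta$. For instance, a premise of $\mathsf J$ is a telescope beginning with $A,A,\Id_A$, together with a term whose context and type form the substitution of that telescope along $\refl$. We treat the pairs $(\Delta,t)$; telescopes are treated in the same way.

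In $\Delta$ and $t$, replace each maximal subterm containing no variable of $\Delta$ by a separate hole, labelled with the head symbol of its type. Call the result the \emph{shape}. Substitution in $\Gamma$ preserves shapes, so it suffices to show that the elements of a fixed shape form a representable presheaf.

If the labels are $a_1,\dots,a_m$, then a filling of the holes is a morphism from $\Gamma$ to $V=\prod_j\Theta_{a_j}.a_j$. Our presheaf is the sieve of those fillings that are well formed. Traverse the types of $\Delta$ in order and then $t$, each from the leaves to the root. Well-formedness becomes a finite sequence of conditions, each saying that the type of an argument equals the prescribed type. Suppose that the conditions so far are represented by $V'\to V$. Then both sides of the next condition are well-formed types over an extension of $V'$, and Lemma~\ref{lem:unify} applies.
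\end{proof}

\begin{lemma}\label{lem:support}
Let $\Sig_0\subseteq\Sig$ be a subsignature, and fix a rule. For a term rule, assume that $\langle\Sig\rangle$ has formation operations that restrict to $\langle\Sig_0\rangle$.
\begin{enumerate}
\item Let $g$ be a generic premise over $V$ in $\langle\Sig\rangle$, and let $\sigma\colon\Gamma\to V$. If $\Gamma$ and $g[\sigma]$ are over $\Sig_0$, then so are $V$, $g$, and $\sigma$.
\item A premise over $\Sig_0$ is generic in $\langle\Sig_0\rangle$ if and only if it is generic in $\langle\Sig\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V_0$ consist of the variables occurring in $g$ and, recursively, in their types. Let $\pi\colon V\to V_0$ be the projection. Then $g=g_0[\pi]$ for a premise $g_0$ over $V_0$. By genericity, $g_0=g[\tau]$ for some $\tau$, and $\tau\pi=1_V$. This forces $V_0=V$.

Every symbol of $g$ occurs in $g[\sigma]$. If a variable $x:A$ occurs in $g$, then $x[\sigma]$ is a subterm of $g[\sigma]$, so it is over $\Sig_0$. Hence so is its type $A[\sigma]$, and therefore so are $A$ and the terms $y[\sigma]$ for $y$ occurring in $A$. Continuing in this way exhausts $V$.

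(2) Let $g_0$ be generic in $\langle\Sig_0\rangle$, and write $g_0=g[\sigma]$ with $g$ generic in $\langle\Sig\rangle$. By (1), $g$ and $\sigma$ are over $\Sig_0$, so $g=g_0[\tau]$ for some $\tau$ in $\langle\Sig_0\rangle$. By the two genericity assumptions, $\sigma$ and $\tau$ are mutually inverse. So $g_0$ is generic in $\langle\Sig\rangle$. Conversely, a generic premise of $\langle\Sig\rangle$ that is over $\Sig_0$ is an instance of some such $g_0$. It is then isomorphic to $g_0$, and the isomorphism is over $\Sig_0$ by (1).
\end{proof}

\begin{definition}
Let $P$ be a poset. A \textbf{$P$-graded signature} is a signature with a degree $|s|\in P$ for each symbol, such that $|s'|\leq|s|$ whenever $s'$ occurs in the declaration of $s$. It determines a diagram of contextual categories $Y_p=\langle\Sig_p\rangle$, where $\Sig_p=\{s\mid|s|\leq p\}$.
\end{definition}

\begin{proposition}\label{prop:universal}
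Let $P$ be a poset with binary joins, let $\Sig$ be $P$-graded, and fix a rule. For a term rule, assume that the $Y_p$ have formation operations preserved by the inclusions. Then there is a set of triples $(p,V,g)$, with $g$ a premise over $V$ in $Y_p$, having the following property. Every premise in any $Y_{p'}$ equals $g[\sigma]$ for a unique triple with $p\leq p'$ and a unique morphism $\sigma$ of $Y_{p'}$.
\end{proposition}

\begin{proof}
Let $g$ be a generic premise over $V$ in some $Y_{p'}$. It contains at least one symbol, namely the head of the type $A$. Define its degree $p$ to be the join of the degrees of the symbols in $V$ and $g$. By Lemma~\ref{lem:support}(2), $g$ is generic in $Y_p$, and hence in $Y_{p''}$ for every $p''\geq p$. By Lemma~\ref{lem:support}(1), generic premises that are isomorphic in some $Y_{p''}$ have the same degree $p$ and are isomorphic in $Y_p$. For each $p$, choose one representative of each isomorphism class of generic premises of degree $p$.
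\end{proof}

We call these triples \textbf{universal premises}. Choosing a value in $Y_p$ for each universal premise $(p,V,g)$ thus defines an operation on all the $Y_{p'}$. It is strictly stable under substitution and is preserved by the inclusions.

\section{Interpretations of free contextual categories}\label{sec:interp}

We next show that an interpretation of $\langle\Sig\rangle$ in a quasicategory can be specified one symbol at a time, with no further coherence data.

Let $\Sig'=\Sig\cup\{s\}$, with $s$ the last symbol, and put $\mT=\langle\Sig\rangle$ and $\mT'=\langle\Sig'\rangle$. If $s$ is a type symbol, let $\partial\to D$ be the inclusion of the codomain $\Delta[0]\to\Delta[1]$. If $s$ is a term symbol, let $D=\Delta[2]/\Delta^{\{0,2\}}$ be the free arrow with a section, and let $\partial=\Delta^{\{1,2\}}$ be that arrow. The declaration of $s$ gives a functor $\partial\to\mT$, and $s$ itself extends it to a functor $D\to\mT'$.

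\begin{proposition}\label{prop:cell}
For every small finitely complete quasicategory $\C$, the square
\[\begin{tikzcd}
\Int(\mT',\C)\ar[r]\ar[d] & \Map(D,\C)\ar[d]\\
\Int(\mT,\C)\ar[r] & \Map(\partial,\C)
\end{tikzcd}\]
is a pullback of spaces.
\end{proposition}

\begin{proof}
Let $\mT^+=\mT\sqcup_\partial D$ be the pushout of quasicategories, with its functor $j\colon\mT^+\to\mT'$. Write $\Spc$ for the quasicategory of spaces. Let $\mathscr M\subseteq\Fun(\mT',\Spc)$ be the full subcategory of interpretations, and let $\mathscr N\subseteq\Fun(\mT^+,\Spc)$ be the full subcategory of functors restricting to interpretations of $\mT$.

It suffices to prove that $j^*\colon\mathscr M\to\mathscr N$ is an equivalence. Indeed, applying $\Map(\C^\op,-)$ then gives the proposition for presheaves on $\C$. The representables are closed under finite limits, so an interpretation of $\mT'$ takes representable values if and only if its restriction to $\mT^+$ does.

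The right adjoint of $j^*$ on functor categories is given by
\[ (j_*N)(\Gamma)=\Map(H_\Gamma,N),\qquad H_\Gamma=\mT'(\Gamma,j(-)). \]
For every type symbol $b$ of $\Sig'$, the projection $\Theta_b.b\to\Theta_b$ is an arrow of $\mT^+$. For a type $B=b(\theta)$ over $\Gamma$ in $\mT'$, the counit therefore gives a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
(j_*N)(\Gamma.B)\ar[r]\ar[d] & N(\Theta_b.b)\ar[d]\\
(j_*N)(\Gamma)\ar[r] & N(\Theta_b).
\end{tikzcd}
\end{equation}
We claim that for $N\in\mathscr N$, the space $(j_*N)(\diamond)$ is contractible and \eqref{eq:square} is a pullback.

Granting the claim, $j_*N$ lies in $\mathscr M$ by pasting of pullbacks. The counit $j^*j_*N\to N$ is an equivalence at objects of $\mT$, by induction on their length. If $s$ is a type symbol, it is also an equivalence at the new object, by \eqref{eq:square} with $b=s$ and $\theta=1$. Finally, $j^*$ is conservative on $\mathscr M$, since every context is built from pullbacks of the maps $\Theta_b.b\to\Theta_b$. So the unit is an equivalence too.

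To prove the claim, note that a map $H_\Gamma\to N$ consists of a map $\varphi$ between the restrictions to $\mT$, together with an extension of $\varphi|\partial$ over $D$.

\emph{Suppose that $s$ is a type symbol.} It occurs in no declaration. So the only terms of type $s(\theta)$ are variables, and these occur in no other term or type. Up to reordering, $\Gamma=\Gamma_0.s(\theta_1).\cdots.s(\theta_m)$, with $\Gamma_0$ and the $\theta_i$ in $\mT$. The restriction of $H_\Gamma$ to $\mT$ is $\mT(\Gamma_0,-)$, and its value at the new object is the set of the last $m$ variables. Thus
\[ \Map(H_\Gamma,N)\simeq N(\Gamma_0)\times_{N(\Theta_s)^m}N(\Theta_s.s)^m, \]
and the claim follows.

\emph{Suppose that $s$ is a term symbol}, of type $A$ over $\Theta$. An \emph{atom} of $\Gamma$ is a variable or a term with head $s$. A finite set $F$ of atoms is \emph{closed} if it contains all atoms among the constituents of its members. Every finite set of atoms lies in a closed one. Order a closed set $F$ so that constituents come first. If the maximal atoms of an expression $e$ lie in $F$, let $\bar e$ be obtained by replacing each of them with a corresponding variable. Let $[F]$ be the list of these variables, where the variable of an atom of type $C$ has type $\bar C$.

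The operation $e\mapsto\bar e$ commutes with substitution into expressions over $\Sig$. By induction along $F$ and on expressions, it follows that $[F]$ is a context of $\mT$ and that $e\mapsto\bar e$ preserves typing. For $X\in\mT$, it identifies $\mT([F],X)$ with the set of morphisms $\Gamma\to X$ whose maximal atoms lie in $F$; the inverse substitutes the atoms back. So $H_\Gamma|\mT$ is the directed union of the functors $\mT([F],-)$, and the space of maps $\varphi$ is $\lim_FN([F])$.

An extension of $\varphi$ over $D$ consists of one path for each $\theta\colon\Gamma\to\Theta$. This path lies in the fibre of $N(\Theta.A)\to N(\Theta)$ over $\varphi(\theta)$, and it joins $\varphi(\theta,s(\theta))$ to the value of the section $N(s)$. Hence
\[ \Map(H_\Gamma,N)\simeq\lim_FZ_F, \]
where $Z_F$ is the space of points of $N([F])$ equipped with such a path for each atom $s(\theta)\in F$.

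If $F$ and $F'=F\sqcup\{s(\theta)\}$ are closed, then $[F']\cong[F].A[\bar\theta]$. A fibre of $Z_{F'}\to Z_F$ is then a space of points equipped with a path to a given point, so it is contractible. Consequently, $\Map(H_\Gamma,N)\simeq Z_F$ for every closed $F$ containing all variables of $\Gamma$.

For $\Gamma=\diamond$, take $F=\varnothing$. For $\Gamma.B$, with $B=b(\theta)$ and new variable $x$, take a closed set $F$ for $\Gamma$ containing all its variables and the maximal atoms of $\theta$. Then $F\cup\{x\}$ is closed and $[F\cup\{x\}]=[F].b(\bar\theta)$. Therefore $Z_{F\cup\{x\}}\simeq Z_F\times_{N(\Theta_b)}N(\Theta_b.b)$, as claimed.
\end{proof}

Now let $\C$ be a diagram of finitely complete quasicategories and left exact functors, indexed by a poset $P$. For a $P$-graded signature $\Sig$, let $\Int_P(\Sig,\C)$ be the space of natural transformations $Y\to\C$ whose components are interpretations.

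\begin{corollary}\label{cor:graded}\leavevmode
\begin{enumerate}
\item If $\Sig'$ is obtained by adding a last symbol of degree $p$, then the map $\Int_P(\Sig',\C)\to\Int_P(\Sig,\C)$ is a base change of $\Map(D,\C_p)\to\Map(\partial,\C_p)$.
\item The functor $\Int_P(-,\C)$ takes unions of chains of subsignatures to limits.
\item If all degrees of $\Sig$ lie in $P_0\subseteq P$, then the restriction map $\Int_P(\Sig,\C)\to\Int_{P_0}(\Sig,\C|P_0)$ is an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $\Int_P(\Sig,\C)$ is the end of the functor $(a,b)\mapsto\Int(Y_a,\C_b)$. By Proposition~\ref{prop:cell}, adding the symbol changes this functor by a base change of
\[ \Map(P(p,a)\times D,\C_b)\to\Map(P(p,a)\times\partial,\C_b). \]
Taking ends and using the Yoneda lemma gives (1). Part (2) holds because $\langle-\rangle$ takes such unions to filtered colimits, and each distinguished pullback comes from some stage. Part (3) follows from (1) and (2) by transfinite induction, both spaces being contractible for the empty signature.
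\end{proof}

\section{Every weakly locally cartesian closed quasicategory arises from type theory}\label{sec:proof}

We now complete the proof of Theorem~\ref{thm:main}. The main step is to extend a partial presentation of a diagram of quasicategories by models.

\begin{proposition}\label{prop:extend}
Let $P$ be a finite poset with binary joins, and let $P_0\subseteq P$ be downward closed. Suppose given diagrams $\C\colon P\to\wLCC$ and $X\colon P_0\to\Mod$, and an equivalence $\varphi\colon\Hoi X\simeq\C|P_0$. Then there are a diagram $Y\colon P\to\Mod$, an equivalence $\psi\colon\Hoi Y\simeq\C$, and a natural transformation $u\colon Y|P_0\to X$ with $\varphi\circ\Hoi u\simeq\psi|P_0$. The same holds with $\Modext$ and $\LCC$ in place of $\Mod$ and $\wLCC$.
\end{proposition}

\begin{proof}
\emph{Step 1: symbols of degree in $P_0$.} Starting from the empty signature, we construct in $\omega$ stages a graded signature and contextual functors $u_p\colon Y_p\to X_p$, natural in $p\in P_0$. At each stage, for each $p\in P_0$, each context $\Gamma$ of $Y_p$, and each type over $u_p\Gamma$, adjoin a type symbol of degree $p$ with context $\Gamma$, and send it to that type. Likewise, for each type $A$ of $Y_p$ and each term of $u_pA$, adjoin a term symbol of degree $p$. In the union, all types and terms lift along $u_p$ with prescribed context and type.

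\emph{Step 2: the remaining symbols.} By Corollary~\ref{cor:graded}(3), the transformation $\varphi\,\ell\,u$ extends to a transformation $\gamma\colon Y\to\C$ over all of $P$, whose components are interpretations. In $\omega$ further stages, adjoin symbols of degrees $p\notin P_0$: a type symbol for each object of each $\C_p\slice\gamma_p\Gamma$, and a term symbol for each section of each $\gamma_p(\Gamma.A)\to\gamma_p\Gamma$. By Corollary~\ref{cor:graded}(1) and (2), $\gamma$ extends so as to take these values. Nothing changes over $P_0$, because $P_0$ is downward closed. For $p\notin P_0$, we now have:
\begin{enumerate}
\item[(a)] every object of $\C_p\slice\gamma_p\Gamma$ is equivalent to the image of a type over $\Gamma$;
\item[(b)] every section of $\gamma_p(\Gamma.A)\to\gamma_p\Gamma$ is homotopic to the image of a term.
\end{enumerate}
For $p\in P_0$, property (b) follows from Step 1 and (L2). Each $\gamma_p$ is essentially surjective, by Step 1 or by (a).

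\emph{Step 3: the formation rules.} By Proposition~\ref{prop:universal}, it is enough to choose a value at each universal premise $(p,V,g)$. We arrange that
\begin{itemize}
\item[($*$)] $\gamma_p$ takes $\refl$ and $\pair$ to equivalences, and takes $(\tPi(A,B),\app)$ to a weak dependent product.
\end{itemize}
If $p\in P_0$, lift along $u_p$ the value of the operation of $X_p$ at $u_p(g)$, first the type and then the term. Then ($*$) holds because $\refl$ is a weak equivalence in $X_p$, and by Lemma~\ref{lem:pair} and Proposition~\ref{prop:weak}.

If $p\notin P_0$, use (a) to choose a type. For $\Id$, it presents the diagonal $\gamma_p(V.A)\to\gamma_p(V.A.A)$. For $\tSigma$, it presents the composite $\gamma_p(V.A.B)\to\gamma_pV$. For $\tPi$, it presents any weak dependent product. Then use (b) to choose a term presenting, respectively, the evident equivalence in the first two cases and the evaluation map in the third.

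Condition ($*$) is stable under base change and is preserved by the functors $\C_p\to\C_{p'}$. It therefore holds for all premises in all the $Y_p$. For $p\in P_0$, the functor $u_p$ preserves the formation operations. Indeed, every premise in $Y_p$ is an instance of a universal premise whose degree lies in $P_0$, and $X$ is a diagram in $\Mod$.

\emph{Step 4: the term rules.} Proposition~\ref{prop:universal} now applies to these rules. At a universal premise $(p,V,g)$ with $p\in P_0$, we again lift from $X_p$. Let $p\notin P_0$. By ($*$), the image of a type $\Id(a,a')$ is the equalizer of the sections $\gamma_pa$ and $\gamma_pa'$. So by (b), this type has a term whenever the two sections are homotopic.

For $\mathsf J$, the map $V.A.\Delta[\refl]\to V.A.A.\Id_A.\Delta$ is a pullback of $\refl$ along a dependent projection, so $\gamma_p$ inverts it. Hence $\gamma_pd$ extends, up to homotopy, to a section of $\gamma_pC$. Choose a term $\mathsf J$ presenting this section. Then $\Id(\mathsf J[\refl],d)$ has a term, by the preceding paragraph. The rule for $\mathsf{split}$ is treated in the same way. For $\lambda$, condition ($*$) provides a section of $\gamma_p(V.\tPi(A,B))\to\gamma_pV$ whose evaluation is homotopic to $\gamma_pb$. Choose a term $\lambda b$ presenting it. Again, the required identity type has a term.

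\emph{Step 5: conclusion.} We have made $Y$ into a diagram in $\Mod$, and the $u_p$ are morphisms of models by the argument in Step 3. By Lemma~\ref{lem:recognition}, $\gamma$ induces an equivalence $\psi\colon\Hoi Y\simeq\C$. Both $\psi|P_0$ and $\varphi\circ\Hoi u$ are induced by $\varphi\,\ell\,u$, so they are homotopic.

In the extensional case, require dependent products in ($*$). This holds for $p\in P_0$ by Proposition~\ref{prop:ext}, and the same proposition shows that each $Y_p$ is extensional.
\end{proof}

The passage from here to the main theorem uses a standard criterion for localizations; cf.\ \cite[Sec.~1.3]{Hin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Section~\ref{sec:forward}. We prove (2), the proof of (3) being identical.

Let $\mathcal W_n$ be the category of functors $[n]\to\Mod$ and natural weak equivalences. The nerves of these categories form Rezk's classification diagram of $\Mod$, whose associated complete Segal space is the localization of $\Mod$ \cite[Thm.~3.8]{MG}. So it suffices to show that each functor
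\[ \mathcal W_n\to\Map([n],\wLCC) \]
is a weak homotopy equivalence. Its codomain is an $\infty$-groupoid. It is therefore enough to prove that its fibre $\mathscr F$ over each $\C\colon[n]\to\wLCC$, formed in quasicategories, is weakly contractible.

By Kan's $\mathrm{Ex}^\infty$ construction, every map from a sphere to the realization of $\mathscr F$ is represented by a functor $K\to\mathscr F$, where $K$ is the poset of nonempty faces of a finite simplicial complex. We allow $K=\varnothing$, which accounts for the nonemptiness of $\mathscr F$. Such a functor consists of a diagram $X\colon K\times[n]\to\Mod$ and an equivalence $\varphi$ from $\Hoi X$ to the diagram $(k,i)\mapsto\C_i$.

Let $K^\triangleright$ be $K$ with a new greatest element. It has binary joins: the join of two faces is their union if that is a face, and the new element otherwise. Apply Proposition~\ref{prop:extend} with $P=K^\triangleright\times[n]$ and $P_0=K\times[n]$. The pair $(Y,\psi)$ is a functor $K^\triangleright\to\mathscr F$. The transformation $u$, with the homotopy $\varphi\circ\Hoi u\simeq\psi|P_0$, is a natural transformation from its restriction to $K$ to the given functor. Since $K^\triangleright$ is contractible, the given functor is null-homotopic.
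\end{proof}

\begin{corollary}
The localization of an axiomatic model $\mC$ is locally cartesian closed if and only if $\mC$ is connected to an extensional model by a zigzag of weak equivalences.
\end{corollary}

\begin{proof}
One direction follows from Theorem~\ref{thm:main}(1). For the other, part (3) gives an extensional model with the same localization as $\mC$. The two models define objects of one fibre $\mathscr F$ for $n=0$, and this fibre is connected.
\end{proof}

\begin{remark}
As in \cite{Kap}, our models have no unit type, and this matters. Suppose that we add a formation rule with empty premise, giving a type $\mathsf 1$ and a term $\ast:\mathsf 1$, and a term rule analogous to $\mathsf{split}$. The resulting category of models has an initial object $\mathsf I$. The closed type $\tPi(\mathsf 1,\mathsf 1)$ of $\mathsf I$ is not contractible, since one may interpret $\tPi(A,B)$ in sets by pairs of a function and a bit. Localization preserves initial objects, and the initial object of $\wLCC$ is $\Delta[0]$. So Theorem~\ref{thm:main}(2) fails for these models.

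Their localization is instead the coslice $\Hoi\mathsf I\slice\wLCC$. Indeed, $\ast$ is a weak equivalence by the proof of Lemma~\ref{lem:pair}, so $\mathsf 1$ can be treated like $\tSigma$. Propositions~\ref{prop:universal} and~\ref{prop:extend} remain valid when $P$ has a least element, which serves as the degree of the empty premise. In the proof of the main theorem, adjoin a least element $\bot$ to both $P_0$ and $P$, and put $X_\bot=\mathsf I$. The morphism $\mathsf I\to Y_\bot$ is a section of the weak equivalence $u_\bot$, so we may replace $Y_\bot$ by $\mathsf I$. This gives the required null-homotopies in the fibres over the coslice.
\end{remark}

\end{document}
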